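\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\numberwithin{equation}{section}

\def\SS{\mathbb S}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\C{\mathbb C}\def\F{\mathbb F}
\def\one{\mathbf 1}
\def\cC{\mathcal C}\def\cW{\mathcal W}\def\cV{\mathcal V}\def\cG{\mathcal G}
\def\cF{\mathcal F}\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\ev{\mathrm{ev}}\def\odd{\mathrm{odd}}
\DeclareMathOperator{\Rat}{Rat}\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Conf}{Conf}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fun}{Fun}
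\DeclareMathOperator{\Prod}{Prod}\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator*{\colim}{colim}

\title{Rational functions classify products on quotient ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an $E_2$-ring spectrum and $x\in\pi_*R$ an element of even degree. We identify the space of $A_\infty$ $R$-algebra structures on $R/x$ with a space of $E_2$-maps out of the spaces $\Rat_k$ of based rational functions. Nothing is assumed about $\pi_*R$, and $x$ may be a zero divisor. We deduce that, after inverting $2$, the rational functions and the braid groups on an even number of strands have equivalent suspension spectra as $E_2$-rings. It follows that, away from $2$, an element of degree zero has an associative quotient if and only if a square root of it can be adjoined.
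\end{abstract}

\maketitle

\section{Introduction}

The quotient $R/x$ of a structured ring spectrum by an element of its homotopy is defined as the cofibre of multiplication by $x$. Unlike its algebraic model, it is at first only a module. It may have no multiplication at all, like the mod $2$ Moore spectrum, or a great many, like $KU/p$.

When the homotopy of $R$ is concentrated in even degrees, much is known. Strickland \cite{Str} constructed homotopy associative products on regular quotients. Jeanneret and W\"uthrich \cite{JW} classified these by bilinear and quadratic forms, and Angeltveit \cite{Ang} showed that they extend to $A_\infty$-structures. For general $R$, Burklund \cite{Bur} found many associative quotients by means of an obstruction theory. There each obstruction depends on all earlier choices, and the set of solutions is not described.

The purpose of this article is to determine the whole space of coherently associative products on $R/x$, for an arbitrary $E_2$-ring $R$. The answer is given by a classical family of algebraic varieties. As applications, we obtain a multiplicative form of a theorem of Cohen, Cohen, Mann and Milgram, and a necessary and sufficient condition for a product to exist.

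\smallskip

Here are the results in more detail. By a \emph{product} on $R/x$ we mean the structure of an $E_1$-$R$-algebra whose unit is the projection $R\to R/x$. We write $\Prod_R(R/x)$ for the space of products.

Let $\Rat_k$ be the space of rational functions $P/Q$, where $P$ and $Q$ are coprime monic complex polynomials of degree $k$. Placing configurations of zeros and poles side by side makes $\Rat=\coprod_{k\geq0}\Rat_k$ an $E_2$-space. For even $d$, we obtain an $E_2$-ring
\[
U(d)=\bigoplus_{k\geq 0}\Sigma^{dk}\,\Sigma^\infty_+\Rat_k .
\]
A point of $\Rat_1\simeq S^1$ defines a class $u\in\pi_dU(d)$. The following is our main result; it is a special case of Theorem \ref{main}.

\begin{thmi}\label{maini}
Let $R$ be an $E_2$-ring and $d$ an even integer.
\begin{enumerate}
\item For $x\in\pi_dR$, the space $\Prod_R(R/x)$ is naturally equivalent to the fibre over $x$ of evaluation at $u$,
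\[
\Map_{E_2}(U(d),R)\longrightarrow\Omega^{\infty+d}R .
\]
\item The group $(\pi_0R)^\times$ acts on $\pi_0\Map_{E_2}(U(d),R)$. The orbits correspond bijectively to the equivalence classes of $R$-algebras given by a product on some $R/x$ with $x\in\pi_dR$.
\end{enumerate}
\end{thmi}

Thus $U(d)/u$ carries a product from which every product on every such quotient is obtained by base change. In degree zero the theorem is a statement about spaces.

\begin{cori}\label{spacei}
For $x\in\pi_0R$, products on $R/x$ are the same as $E_2$-maps from $\Rat$ to the multiplicative monoid $\Omega^\infty R$ which send $u$ to $x$.
\end{cori}

Let $\Conf_n$ be the space of unordered configurations of $n$ points in the plane, a classifying space for the braid group $B_n$. Cohen, Cohen, Mann and Milgram \cite{CCMM} proved that $\Rat_k$ and $\Conf_{2k}$ are stably equivalent. Both families are $E_2$-spaces, and Theorem \ref{maini} lets us compare these structures. We prove as Theorem \ref{braid}:

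\begin{thmi}\label{braidi}
There is a map of graded $E_2$-rings
\[
\phi\colon\bigoplus_{k\geq0}\Sigma^\infty_+\Rat_k\longrightarrow\bigoplus_{k\geq0}\Sigma^\infty_+\Conf_{2k}
\]
which is an equivalence after inverting $2$. The two $E_2$-rings are not equivalent $2$-locally.
\end{thmi}

This links two existence problems: killing an element and adjoining a root of it. A \emph{square root extension} for $x\in\pi_0R$ is a $\Z/2$-graded $E_1$-$R$-algebra whose even part is $R$ and whose odd part is free on a class $y$ of degree zero with $y^2=x$. The next result is proved as Theorem \ref{root}.

\begin{thmi}\label{rooti}
Let $R$ be an $E_2$-ring in which $2$ is invertible, and let $x\in\pi_0R$. Then $R/x$ admits a product if and only if there is a square root extension for $x$.
\end{thmi}

For instance, for odd $m>0$ the $\Z/2$-graded ring $\Z[\frac12][y]/(y^2-m)$ lifts to an $E_1$-algebra over $\SS[\frac12]$ exactly when no prime divides $m$ only once (Proposition \ref{orders}).

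Theorem \ref{main} holds in any stable presentably monoidal $\infty$-category. It therefore also covers quotients of $E_1$-rings by central elements, and can be applied repeatedly to kill several elements (Section \ref{examples}). We do not treat elements of odd degree, or $E_n$-products for $n\geq2$.

\subsection*{Relation to other work}
In the even case, Lazarev \cite{Laz} described $A_\infty$-structures on two-cell algebras by power series. Products on quotients of even rings were also constructed from Thom spectra in \cite{BSS} and from polynomial rings in \cite{HW}. Obstruction theories for general rings are developed in \cite{Bur} and \cite{Wil}. We know of no earlier description of the universal example.

The passage from quotient algebras to ideals is due to J.~Smith, see \cite{Hov}. Proposition \ref{filtr} is a form of it which is probably known to experts, and we include a proof. The topology of $\Rat_k$ was studied by Segal \cite{Seg}, and the $E_2$-structure by Boyer and Mann \cite{BM}. That $\Rat_k$ and $\Conf_{2k}$ differ at the prime $2$ is also visible in their cohomology rings \cite{Des}. Graded free algebras serve as universal examples for quotients in \cite{Wil}, which uses an analogue for symmetric groups of the theorem of Arnold recalled below. Other constructions of root extensions are given in \cite{Law} and \cite{ABM}.

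\subsection*{Notation and conventions}
We use $\infty$-categories as in \cite{HA}. An algebra is an $E_1$-algebra unless stated otherwise. We write $\one$ for a monoidal unit, $\SS[X]$ for $\Sigma^\infty_+X$, and $\Gr$ for the category of $\Z$-graded spectra. The grading is called weight, and $X(n)$ is $X$ with weights raised by $n$. The symbol $\sqcup$ between $E_2$-algebras denotes their coproduct as $E_2$-algebras.

We write $\N^\geq$ and $\Z^\geq$ for the posets having a morphism $m\to n$ whenever $m\geq n$. They are symmetric monoidal under addition. The open unit square $(0,1)^2\subset\C$ is denoted by $\square$.

\section{Recollection}\label{recollection}

This section lists the results from the literature that we need.

Let $\cW$ be a stable presentably symmetric monoidal $\infty$-category. A \emph{$\cW$-algebra} is an algebra in $\Mod_\cW(\mathrm{Pr}^L)$, that is, a presentably monoidal category $\cC$ with a central action of $\cW$.

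\smallskip\noindent(A) The functor $D\mapsto\Mod_D(\cW)$ from $E_2$-algebras in $\cW$ to $\cW$-algebras is fully faithful. Its right adjoint sends $\cC$ to the endomorphism object $\End(\one)\in\cW$. See \cite[4.8.5.11, 4.8.5.16, 5.1.2.2]{HA}.

\smallskip\noindent(B) For a small monoidal category $J$, let $\cW[J]$ be the category of $\cW$-valued presheaves with Day convolution. Maps of $\cW$-algebras $\cW[J]\to\cC$ are the same as monoidal functors $J\to\cC$. The functor $J\mapsto\cW[J]$ is symmetric monoidal and preserves colimits \cite[\S4.8.1]{HA}.

\smallskip\noindent(C) Algebras in the category of bimodules over an algebra $D$ are the same as algebras under $D$ \cite[3.4.1.7, 4.4.1.28]{HA}.

\smallskip\noindent(D) Let $D$ be a (multi)graded $E_2$-ring and $b\in\pi_0D$ a homogeneous element. The telescope $D[b^{-1}]$ is the initial $E_2$-ring under $D$ in which $b$ is invertible. This follows from (A) and \cite[\S7.2.3]{HA}, because the shifts of $D/b$ generate a two-sided tensor ideal of modules.

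\smallskip\noindent(E) For even $d$, the assignment $k\mapsto S^{dk}$ refines to an $E_2$-map $\Z\to\Pic(\Sp)$, which we fix. As a commutative algebra over $\cW[\Z]$, the category $\cW[\Z^\geq]$ is the category of modules over the polynomial algebra $\one[s]$ on a generator of weight $1$. See \cite[\S5.1, \S3.1]{Rot}.

\smallskip\noindent(F) Let $\chi$ be a functor from a poset $J$ to the open subsets of a space $X$. Suppose that $\{j\mid x\in\chi(j)\}$ is weakly contractible for each $x\in X$. Then $X$ is the homotopy colimit of $\chi$ \cite[A.3.1]{HA}.

\smallskip
The free graded $E_2$-ring on a class $a$ of degree $0$ and weight $1$ is $K=\bigoplus_n\SS[\Conf_n](n)$. For an $E_2$-ring $D$ and $z\in H_0(D)$, the half twist, which generates $H_1(\Conf_2)$, defines a natural class $h(z)\in H_1(D)$.

\smallskip\noindent(G) For each prime $p$, the ring $H_*(K;\F_p)$ is free graded-commutative (polynomial if $p=2$) on $a$ and on classes of even weight. The latter arise from $h(a)$ by iterating operations which commute with $E_2$-maps \cite{Coh}. In particular, multiplication by $a$ is an equivalence $\SS[\Conf_{2k}]\to\SS[\Conf_{2k+1}]$, which is a theorem of Arnold \cite{Arn}.

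\smallskip\noindent(H) The spaces $\Rat_k$ and $\Conf_{2k}$ are stably equivalent \cite{CCMM}. We use only that their homology groups are isomorphic.

\section{Products and adic filtrations}

Let $\cC$ be a stable presentably monoidal $\infty$-category. We show that an algebra in $\cC$ is the same as a multiplicative filtration of $\one$ by the powers of an ideal.

\begin{prop}\label{filtr}
The assignment $X\mapsto X^0/X^1$ is an equivalence from the category of monoidal functors $X\colon\N^\geq\to\cC$ to $\Alg(\cC)$. Under it, $X^1\to X^0\simeq\one$ is the fibre of the unit map.
\end{prop}

For the proof we first let $X^0$ vary. Give $\Fun(\N^\geq,\cC)$ the Day convolution, so that its algebras are the lax monoidal functors. Give $\Fun(\Delta^1,\cC)$ the pointwise tensor product, so that its algebras are the maps of algebras in $\cC$. The functor
\[
q\colon\Fun(\N^\geq,\cC)\to\Fun(\Delta^1,\cC),\qquad X\mapsto(X^0\to X^0/X^1),
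\]
is monoidal and preserves limits and colimits. Its left adjoint $\ell$ sends an arrow $Z\to Z'$ with fibre $I$ to the sequence $\cdots\to0\to0\to I\to Z$. The unit $\mathrm{id}\to q\ell$ is an equivalence.

Call a lax monoidal functor $X$ \emph{adic} if the maps $X^1\otimes_{X^0}X^n\to X^{n+1}$ are equivalences for all $n\geq1$.

\begin{lem}\label{adic}
The functor $q$ restricts to an equivalence from the adic functors to the category of maps of algebras in $\cC$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{filtr}]
A lax monoidal functor is monoidal precisely when it is adic and $\one\to X^0$ is an equivalence. By Lemma \ref{adic}, these functors correspond to the maps of algebras whose source is the initial algebra.
\end{proof}

\begin{proof}[Proof of Lemma \ref{adic}]
On algebras, $q$ preserves limits and sifted colimits. It has a left adjoint $\tilde\ell$, with $\tilde\ell\circ\Free\simeq\Free\circ\,\ell$. Since $q$ commutes with $\Free$, the unit $\mathrm{id}\to q\tilde\ell$ is an equivalence on free algebras. Every algebra is a geometric realization of free ones, so the unit is always an equivalence.

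Next we show that the values of $\tilde\ell$ are adic. Adic functors are closed under geometric realizations, so it suffices to treat the free algebra on $\cdots\to0\to I\to Z$. Any arrow $I\to Z$ is a geometric realization of split arrows $I\to I\oplus Y$: use the bar construction for the pushout $I\amalg_IZ$. Hence we may assume that $Z=I\oplus Y$.

In that case $X^n$ is the sum of all tensor words in $I$ and $Y$ containing at least $n$ letters $I$. Cutting each word after its first letter $I$ gives equivalences
\[
\Free(Y)\otimes I\otimes X^n\xrightarrow{\ \simeq\ }X^{n+1}\qquad(n\geq0).
\]
For $n=0$ this exhibits $X^1$ as a free right $X^0$-module. For $n\geq1$ it then says that $X$ is adic.

Finally, let $X$ be adic. By the triangle identity, the counit $\tilde\ell qX\to X$ is an equivalence in filtrations $0$ and $1$. Both sides are adic, so by induction it is an equivalence in every filtration.
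\end{proof}

\section{Spaces of divisors}

In this section we find the rational functions inside a coproduct of $E_2$-rings.

For an open set $O\subseteq\C$, let $\Sym(O)$ be the disjoint union of the symmetric powers of $O$. Let $\Pol_{k,l}(O)$ be the space of pairs of effective divisors in $O$, of degrees $k$ and $l$, with disjoint supports. We identify divisors with monic polynomials.

The little $2$-cubes operad acts on $\Sym=\Sym(\square)$ and on $\Pol=\coprod_{k,l}\Pol_{k,l}(\square)$ by pushing divisors forward. The degree is an equivalence of $E_2$-spaces $\Sym\to\N$. The inclusion $\Pol_{k,l}(\square)\subset\Pol_{k,l}(\C)$ is a homotopy equivalence. Our model for $\Rat$ is the $E_2$-subspace $\coprod_k\Pol_{k,k}(\square)$ of $\Pol$.

Let $\SS[s]$ and $\SS[t^{\pm1}]$ be the suspension spectra of $\N\times0$ and $0\times\Z$, regarded as $\Z^2$-graded $E_2$-rings. Place $\Rat_k$ in bidegree $(k,k)$.

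\begin{prop}\label{diag}
There is a map of bigraded $E_2$-rings $\SS[\Rat]\to\SS[s]\sqcup\SS[t^{\pm1}]$ which sends $u$ to $st$ and is an equivalence in all bidegrees $(k,k)$.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{coprod}
The two inclusions $\Sym\to\Pol$ exhibit $\Pol$ as the coproduct $\N\sqcup\N$ of $E_2$-spaces.
\end{lem}

\begin{lem}\label{stab}
For $l\geq k$, multiplication by a point $t\in\Pol_{0,1}$ is a homotopy equivalence $\Pol_{k,l}\to\Pol_{k,l+1}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{diag}]
By Lemma \ref{coprod}, $\SS[s]\sqcup\SS[t]\simeq\SS[\Pol]$. By (D), it follows that $\SS[s]\sqcup\SS[t^{\pm1}]\simeq\SS[\Pol][t^{-1}]$. In bidegree $(k,k)$ this is $\colim_l\SS[\Pol_{k,l}]$, which vanishes for $k<0$. For $k\geq 0$, Lemma \ref{stab} shows that the map from $\SS[\Pol_{k,k}]$ to this colimit is an equivalence. Since $\Pol_{1,1}$ is connected, $u$ maps to $st$.
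\end{proof}

\begin{proof}[Proof of Lemma \ref{coprod}]
Let $J$ be the poset of pairs $(O,O')$ of disjoint subsets of $\square$, each a finite disjoint union of open rectangles with sides parallel to the axes. An $E_2$-space $A$ defines a functor $O\mapsto A(O)=A^{\pi_0O}$ on such subsets, with inclusions acting through the operad. For two $E_2$-spaces, put
\[
\Phi(A,B)=\colim_{(O,O')\in J}A(O)\times B(O').
\]
Given $E_2$-maps $A\to E\leftarrow B$, the composites $A(O)\times B(O')\to E(O\cup O')\to E$ define a natural map $\Phi(A,B)\to E$.

We claim that $\Phi(A,B)\to A\sqcup B$ is an equivalence. Both sides preserve geometric realizations in the pair $(A,B)$, so we may assume that $A$ and $B$ are free on spaces $X$ and $Y$. Then $A$, $B$ and $A\sqcup B$ are the spaces of configurations in $\square$ with labels in $X$, in $Y$ and in $X\amalg Y$.

The product $A(O)\times B(O')$ is the open subset of $A\sqcup B$ where the points labelled in $X$ lie in $O$ and those labelled in $Y$ lie in $O'$. The pairs $(O,O')$ for which this subset contains a given configuration form a cofiltered poset, since we can always pass to smaller rectangles around the points. The claim follows from (F).

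In the same way, $\Sym(O)\times\Sym(O')$ is an open subset of $\Pol$, and (F) shows that the composite
\[
\Phi(\Sym,\Sym)\to\Sym\sqcup\Sym\to\Pol
\]
is an equivalence. The first map is an equivalence by the claim, and hence so is the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Let $W_k$ be the space of pairs $(P,g)$ with $P$ monic of degree $k$ and $g\in(\C[z]/P)^\times$. For $l\geq k$, division with remainder gives a homeomorphism $\Pol_{k,l}(\C)\cong W_k\times\C^{l-k}$. So $\rho(P,Q)=(P,Q\bmod P)$ is a homotopy equivalence onto $W_k$.

Up to isotopy, multiplication by $t$ is the map
\[
\Pol_{k,l}(\square)\to\Pol_{k,l+1}(\C),\qquad(P,Q)\mapsto(P,(z-2)Q).
\]
The roots of $P$ lie in $\square$, so $\theta z-2$ is invertible modulo $P$ for $0\leq\theta\leq1$. Thus $\rho\circ t$ is homotopic to $(P,Q)\mapsto(P,-2Q\bmod P)$. This is homotopic to $\rho$, because $\C^\times$ is connected.
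\end{proof}

\section{Classification of products}

Let $\cW$ be as in Section \ref{recollection}. Fix an $E_2$-map $\lambda\colon\Z\to\Pic(\cW)$ and put $L=\lambda(1)$. The map $\lambda$ induces a colimit-preserving $E_2$-monoidal functor $\Gr\to\cW$. Applying it to $\SS[\Rat]$ gives an $E_2$-algebra
\[
U_\lambda=\bigoplus_{k\geq0}\lambda(k)\otimes\SS[\Rat_k],
\]
with a map $u\colon L\to U_\lambda$.

For a $\cW$-algebra $\cC$, let $\Quot_L(\cC)$ be the space of algebras $A$ in $\cC$ equipped with an equivalence $L\otimes\one\simeq\fib(\one\to A)$. Such a pair determines a map $x\colon L\to\End(\one)$. Taking fibres and taking cofibres are inverse equivalences between $\cC_{\one/}$ and $\cC_{/\one}$. Therefore the fibre of $\Quot_L(\cC)$ over $x$ is the space of products on $\one/x$.

\begin{thm}\label{main}
There is an equivalence
\[
\Quot_L(\cC)\simeq\Map_{E_2}(U_\lambda,\End(\one)),
\]
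natural in the $\cW$-algebra $\cC$, under which $x$ corresponds to evaluation at $u$.
\end{thm}

The plan is as follows. Proposition \ref{filtr} shows that $\Quot_L$ is corepresented by a pushout of monoidal categories. The category over which we glue is central in both pieces, which turns the pushout into a coproduct of graded $E_2$-algebras. Proposition \ref{diag} then computes this coproduct.

We fix notation. Put
\[
\cG^+=\cW[\N],\qquad\cG=\cW[\Z],\qquad\cF^+=\cW[\N^\geq],\qquad\cF=\cW[\Z^\geq].
\]
The $E_2$-map $\Z^2\to\Pic(\cG)$ sending $(k,l)$ to $\lambda(l)$, placed in weight $k-l$, induces a colimit-preserving $E_2$-monoidal functor $\Lambda$ from bigraded spectra to $\cG$. We have $\Lambda\SS[s]=\one[s]$. Set
\[
T=\Lambda\SS[t^{\pm1}],\qquad C=\one[s]\sqcup T\simeq\Lambda(\SS[s]\sqcup\SS[t^{\pm1}]).
\]
Then $T_{-l}=\lambda(l)$. By Proposition \ref{diag}, the weight zero part of $C$ is
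\begin{equation}\label{czero}
C_0\simeq U_\lambda .
\end{equation}

\begin{lem}\label{periodic}
Let $D$ be an $E_2$-algebra in $\cG$ which receives an $E_2$-map from $T$. Then base change $\Mod_{D_0}(\cW)\to\Mod_D(\cG)$ is an equivalence of $\cW$-algebras.
\end{lem}

\begin{lem}\label{central}
Let $\cV$ be a commutative $\cW$-algebra. The coproduct of two $\cV$-algebras is their pushout under $\cV$ in the category of $\cW$-algebras.
\end{lem}

We prove the lemmas at the end of the section.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Let $\cT=\Mod_T(\cG)$. This is a $\cG$-algebra. By Lemma \ref{periodic}, it is equivalent as a $\cW$-algebra to the initial one, $\cW$. Under this equivalence the image of $\one(1)\in\cG$ is $T(1)_0=T_{-1}=L$.

By (B) and Proposition \ref{filtr}, maps of $\cW$-algebras $\cF^+\to\cC$ correspond to algebras $A$ in $\cC$. Since $\N$ is the free monoid on one generator, maps $\cG^+\to\cC$ correspond to objects of $\cC$. Restriction along $\cG^+\to\cF^+$ sends $A$ to the fibre of its unit. Restriction along $\cG^+\to\cT$ picks out $L\otimes\one$. Hence $\Quot_L$ is corepresented by the pushout of $\cW$-algebras
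\[
\cU=\cF^+\amalg_{\cG^+}\cT .
\]

\emph{Step 2.} By Lemma \ref{central}, $\cU$ is the coproduct of $\cF^+$ and $\cT$ as $\cG^+$-algebras. We now replace $\cG^+$ by $\cG$.

As an $\N$-module, $\Z$ is the telescope of $\N$ along $+1$. By (B), $\cG\otimes_{\cG^+}-$ is therefore the telescope along the action of $\one(1)$. It follows that $\cG$ is idempotent over $\cG^+$. The $\cG$-algebras thus form a reflective full subcategory of the $\cG^+$-algebras, consisting of those on which $\one(1)$ acts invertibly. The reflection of $\cF^+$ is $\cF$, because the telescope of $\N^\geq$ is $\Z^\geq$.

Every $\cG^+$-algebra which receives a map from $\cT$ lies in this subcategory, since the image of $\one(1)$ in it is invertible. This applies in particular to $\cU$. So $\cU$ is the coproduct of $\cF$ and $\cT$ as $\cG$-algebras.

\emph{Step 3.} By (E), $\cF\simeq\Mod_{\one[s]}(\cG)$. The functor $D\mapsto\Mod_D(\cG)$ is a left adjoint by (A), so it preserves coproducts. With Lemma \ref{periodic} and \eqref{czero}, we obtain equivalences of $\cW$-algebras
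\[
\cU\simeq\Mod_C(\cG)\simeq\Mod_{C_0}(\cW)\simeq\Mod_{U_\lambda}(\cW).
\]
By (A), maps of $\cW$-algebras from the last category to $\cC$ are $E_2$-maps $U_\lambda\to\End(\one)$. This gives the asserted equivalence.

It remains to identify $x$, and it suffices to do so for the universal algebra in $\cU$. The fibre of its unit is $s\colon C(1)\to C$. The equivalence $L\otimes C\simeq C(1)$ is given by $t$. So $x=st$, which is $u$ by Proposition \ref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maini} and Corollary \ref{spacei}]
Take $\cW=\Sp$, $\lambda(k)=S^{dk}$ and $\cC=\Mod_R$. Then $U_\lambda=U(d)$ and $\End(\one)=R$. Part (1) follows from Theorem \ref{main} by passing to fibres over $x$.

For (2), note that $GL_1R$ acts on $\Quot_L(\cC)$ by changing the chosen equivalence. The homotopy quotient is the space of algebras $A$ with $\fib(R\to A)\simeq\Sigma^dR$. Now take path components.

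The corollary follows from (1) and the adjunction between $\Sigma^\infty_+$ and $\Omega^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{periodic}]
The right adjoint of base change is $M\mapsto M_0$. It preserves colimits, and the unit of the adjunction is an equivalence on the free modules $D_0\otimes w$ with $w\in\cW$. So the unit is always an equivalence. The multiplication $T_{-n}\otimes T_n\to T_0=\one$ is an equivalence, so the action of $T$ gives equivalences $T_n\otimes M_0\simeq M_n$. Hence the right adjoint is conservative, and the adjunction is an equivalence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{central}]
Work in $\Mod_\cW(\mathrm{Pr}^L)$. Regarding a $\cV$-module as a $\cV$-bimodule is a monoidal functor which preserves small colimits. On algebras, it therefore preserves free algebras and geometric realizations. The coproduct of two free algebras is free on the coproduct of the generating objects, and every algebra is a geometric realization of free ones. So the functor preserves the coproduct of any two algebras. By (C), the coproduct of two algebras in bimodules is their pushout under $\cV$.
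\end{proof}

\section{Products and square roots}

In this section we compare rational functions with braids. Let $K^\ev$ and $K^\odd$ be the parts of even and odd weight of the free $E_2$-ring $K$. In the following statement, $\Rat_k$ has weight $2k$.

\begin{thm}\label{braid}
There is a map of graded $E_2$-rings $\phi\colon\SS[\Rat]\to K^\ev$ with $\phi(u)=a^2$. Every such map is an equivalence after inverting $2$. There is no equivalence of $E_2$-rings $\SS[\Rat]_{(2)}\simeq K^\ev_{(2)}$.
\end{thm}

By Theorem \ref{main}, constructing $\phi$ amounts to constructing a product. We obtain it from a version of the quotient of a ring by an idempotent ideal.

\begin{lem}\label{idem}
Let $\cC$ be a stable presentably monoidal category. Let $S$ be a $\Z/2$-graded algebra in $\cC$ whose unit is an equivalence $\one\to S^\ev$, and put $N=S^\odd$. Then the cofibre of the multiplication $N\otimes N\to\one$ admits a product.
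\end{lem}

\begin{proof}
The category of graded right $S$-modules is presentable and left tensored over $\cC$. So it has morphism objects $\Hom(M,M')\in\cC$, and $\Hom(M,M)$ is an algebra \cite[\S4.7.1]{HA}. Let $S'$ be the module $S$ with its parity reversed. Then $\Hom(S,M)=M^\ev$ and $\Hom(S',M)=M^\odd$.

Let $M$ be the cofibre of the counit $N\otimes S'\to S$. On odd parts the counit is the equivalence $N\otimes\one\to N$. On even parts it is the multiplication $N\otimes N\to\one$. Thus $M^\odd=0$, and $M^\ev$ is the cofibre in the statement.

For any $X\in\cC$, we have $\Map(X\otimes N\otimes S',M)\simeq\Map(X\otimes N,M^\odd)\simeq*$. Hence $\Hom(N\otimes S',M)=0$, and restriction
\[
\Hom(M,M)\to\Hom(S,M)=M^\ev
\]
is an equivalence. It carries the unit of the algebra $\Hom(M,M)$ to the projection $\one\to M^\ev$.
\end{proof}

We also need a computation in low degrees. Let $\sigma\in H_1(\Rat_1)$ be the class of the loop which moves the zero once around the pole.

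\begin{lem}\label{twist}
The group $H_1(\Rat_2;\Z)$ is infinite cyclic on $u\sigma$, and $h(u)=u\sigma$. The group $H_1(\Conf_4;\Z)$ is infinite cyclic on $a^2h(a)$, and $h(a^2)=4a^2h(a)$.
\end{lem}

\begin{proof}
For $n\geq2$, the signed number of crossings identifies $H_1(\Conf_n)=B_n^{\mathrm{ab}}$ with $\Z$. The braid $a^2h(a)$ has one crossing. The braid $h(a^2)$ passes two strands over two others, so it has four.

By (H), $H_1(\Rat_2)\cong\Z$. Consider the winding number of the resultant $\prod_{i,j}(z_i-w_j)$, where the $z_i$ are the zeros and the $w_j$ the poles. It takes the value $1$ on $u\sigma$, so it is an isomorphism onto $\Z$. The loop $h(u)$ exchanges the pairs $(z_1,w_1)$ and $(z_2,w_2)$. Along it, $z_1-w_1$ and $z_2-w_2$ stay constant, while $z_1-w_2$ and $z_2-w_1$ each make half a turn. So its winding number is also $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braid}]
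Take $\cW=\Gr$, $\lambda(k)=\SS(2k)$ and $\cC=\Mod_{K^\ev}(\Gr)$. The inclusion $K^\ev\to K$ is an $E_2$-map which respects weight and parity. So it makes $K$ a $\Z/2$-graded algebra in $\cC$ with even part $\one$. By (G), multiplication by $a$ is an equivalence $K^\ev(1)\to K^\odd$. Under it, the multiplication $K^\odd\otimes K^\odd\to\one$ in $\cC$ becomes $a^2\colon\one(2)\to\one$. Lemma \ref{idem} gives a product on $K^\ev/a^2$, and Theorem \ref{main} turns this product into a map $\phi$.

Let $\phi$ be any graded $E_2$-map with $\phi(u)=a^2$. Then $\phi_*\sigma$ lies in $H_1(\Conf_2)=\Z\cdot h(a)$. Lemma \ref{twist} gives
\[
a^2\,\phi_*\sigma=\phi_*h(u)=h(a^2)=4a^2h(a),
\]
so that $\phi_*\sigma=4h(a)$.

Let $p$ be an odd prime. By (G), $H_*(K^\ev;\F_p)$ is generated by $a^2$ and $h(a)$ under products and natural operations. Both classes lie in the image of $\phi_*$, so $\phi_*$ is surjective. In each weight, its source and target have the same finite dimension by (H), so $\phi_*$ is bijective. The cofibre of $\phi$ in each weight is thus a finite spectrum with no mod $p$ homology for any odd $p$. It vanishes after inverting $2$.

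For the last claim, we show that $h$ vanishes on $H_0(K^\ev;\F_2)=\F_2[a^2]$. We have $h(z+z')=h(z)+h(z')+[z,z']$, where $[z,z']$ is the Browder bracket, given by the full twist. The classes $h(a^{2i})$ and $[a^{2i},a^{2j}]$ are represented by braids with $4i^2$ and $8ij$ crossings, so they are zero modulo $2$. On the other hand, $h(u)\neq0$ in $H_1(\Rat_2;\F_2)$ by Lemma \ref{twist}. Since $h$ is natural for $E_2$-maps, no $2$-local equivalence exists.
\end{proof}

\begin{thm}\label{root}
Let $R$ be an $E_2$-ring and $x\in\pi_0R$.
\begin{enumerate}
\item If there is a square root extension for $x$, then $R/x$ admits a product.
\item Suppose that $2$ is invertible in $\pi_0R$. Then $\Prod_R(R/x)$ is equivalent to the space of $E_2$-maps $K^\ev\to R$ sending $a^2$ to $x$. If it is non-empty, there is a square root extension for $x$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{idem} for $\cC=\Mod_R$.

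In (2), every $E_2$-map to $R$ factors uniquely through the localization of its source away from $2$. So the first claim follows from Theorems \ref{maini} and \ref{braid}. Let $g\colon K^\ev\to R$ be an $E_2$-map with $g(a^2)=x$. We saw above that $K$ is a square root extension for $a^2\in\pi_0K^\ev$. Base change along $g$ is monoidal, so it carries $K$ to a square root extension for $x$.
\end{proof}

\section{Examples}\label{examples}

We close with some illustrations. Unless stated otherwise, $R$ is an $E_2$-ring and $x$ has degree zero.

\subsection{The first obstruction}
Let $Q_1(x)\in\pi_1R$ be the class defined by the half twist. For a connected space, the reduced stable homotopy group $\pi_1^s$ agrees with $H_1$. So the relation $h(u)=u\sigma$ of Lemma \ref{twist} holds in $\pi_1\SS[\Rat]$. By Theorem \ref{maini}, a product on $R/x$ determines a class $\sigma\in\pi_1R$ with $Q_1(x)=x\sigma$. The classical condition for a unital multiplication (see \cite{Bur}) thus comes from a single homotopy in $\Rat_2$.

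\subsection{Units and polynomial generators}
If $x$ is a unit, then $R/x=0$ has a unique product. So $\SS[\Rat][u^{-1}]$ is the free $E_2$-ring on an invertible class, which is $\SS[\Omega^2S^2]$. This recovers a stable form of Segal's theorem \cite{Seg} that $\Rat_k$ approximates $\Omega^2S^2$.

If $x$ extends to an $E_2$-map $\SS[\N]\to R$, then composing with the degree $\Rat\to\N$ gives a product on $R/x$. These products have $\sigma=0$. By Lemma \ref{twist}, the universal product is not of this kind.

\subsection{Multiplicative maps}
By Corollary \ref{spacei}, any map $f\colon\Omega^\infty R\to\Omega^\infty R'$ of multiplicative $E_2$-spaces carries products on $R/x$ to products on $R'/f(x)$. The map $f$ need not be additive. For an $E_3$-ring, we may take the multiplication $\Omega^\infty(R\times R)\to\Omega^\infty R$, so products on $R/x$ and $R/x'$ give one on $R/xx'$. For an $E_\infty$-ring and a finite covering $X\to Y$, we may take the norm $\Omega^\infty R^X\to\Omega^\infty R^Y$.

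\subsection{Central elements}
Let $D$ be an $E_1$-ring and $\cC$ the category of $D$-bimodules. Then $\End(\one)$ is the topological Hochschild cohomology $Z(D)$. Theorem \ref{main} and (C) give:

\begin{cor}
For even $d$, the space of ring maps $D\to D'$ together with an equivalence of bimodules $\Sigma^dD\simeq\fib(D\to D')$ is $\Map_{E_2}(U(d),Z(D))$.
\end{cor}

A tower of rings $D_0\to D_1\to\cdots$ in which each step kills a central element of even degree is therefore the same as a sequence of $E_2$-maps $U(d_i)\to Z(D_i)$, each of which determines the next ring.

\subsection{Quadratic orders}
Theorem \ref{rooti} decides which of the rings $\Z[\frac12][y]/(y^2-m)$ lift, together with their grading, to the sphere spectrum.

\begin{prop}\label{orders}
Let $m$ be a positive odd integer. There is a square root extension for $m\in\pi_0\SS[\frac12]$ if and only if $p^2$ divides $m$ for every prime $p$ dividing $m$.
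\end{prop}

\begin{proof}
By Theorem \ref{root}, such an extension exists if and only if $\SS[\frac12]/m$ admits a product. This spectrum is the product of its localizations $\SS/p^{k}$, where $p^k$ runs over the exact prime power divisors of $m$. For odd $p$, the Moore spectrum $\SS/p^k$ is an $E_1$-ring when $k\geq2$ \cite[Theorem 1.2]{Bur}, and it is not one when $k=1$ \cite[Example 3.3]{Ang}. The unit of a ring structure generates $\pi_0$, so an automorphism carries it to the projection.
\end{proof}

\end{document}
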